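\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ttt}[theorem]{}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Xb}{X_{\overline{\mathbb F}_q}}
\newcommand{\et}{{\textup{\'et}}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\itm}[1]{\par\smallskip\noindent\textup{#1)}}

\title[The characteristic polynomial of Frobenius at $-1$]{A short proof of the Elsenhans--Jahnel theorem on the characteristic polynomial of Frobenius}
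\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elsenhans and Jahnel found a square condition on the value at $-1$ of the characteristic polynomial of Frobenius on the middle cohomology of a smooth proper variety $X$ of even dimension over a finite field. We give a simpler proof, including their refinement at the characteristic. It rests on the normal form of alternating matrices. At the prime~$2$, an induction over subvarieties of $X\times X$ replaces Wu's formula.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth proper variety of dimension $d=2m$ over the field $\bbF_q$ with $q=p^k$ elements. For a prime $l\neq p$, we write $\Phi$ for the characteristic polynomial of the geometric Frobenius $\Frob$ on $H^d_\et(\Xb,\bbQ_l(m))$, and $N$ for its degree. Let $W$ be the ring of Witt vectors of $\bbF_q$ and $\varphi$ its Frobenius automorphism. The Weil conjectures and Poincar\'e duality provide the following background.

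\begin{theorem}[Deligne, Berthelot, Katz--Messing, and others]
\label{class}
\leavevmode
\itm{a} The polynomial $\Phi$ lies in $\bbQ[T]$ and does not depend on $l$. Its complex zeroes lie on the unit circle.
\itm{b} For $l\ne p$, the cup product pairing on $H^d_\et(\Xb,\bbZ_l(m))/\tors$ is symmetric, perfect, and preserved by $\Frob$.
\itm{c} The cup product pairing on the crystalline cohomology $H^d(X/W)/\tors$ is symmetric and perfect. The absolute Frobenius $\F$ is $\varphi$-semilinear and satisfies $\langle \F x,\F y\rangle=p^d\varphi(\langle x,y\rangle)$. The linear map $\F^k/q^m$ has characteristic polynomial $\Phi$.
\end{theorem}

For a), see \cite[3.3.9]{De}, and for b), see \cite[XVIII, 3.2.6]{SGA4}. For c), see \cite[VII, 2.1.3]{Be}, \cite[II, 1.1]{Ch}, and \cite{KM}. The result of \cite{KM} is extended from projective to proper varieties in \cite{CL} and \cite[Theorem~1.4]{Su}.

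\begin{ttt}
A.-S.~Elsenhans and J.~Jahnel discovered an arithmetic constraint on $\Phi(-1)$. The purpose of this note is to simplify the proof of their two theorems \cite[Theorems~1.5 and~1.9]{EJ}, which read as follows.
\end{ttt}

\begin{theorem}[Elsenhans--Jahnel]
\label{main}
One of the numbers $(-2)^N\Phi(-1)$ and $p\,(-2)^N\Phi(-1)$ is a square in $\bbQ$.
\end{theorem}

\begin{defi}
\label{aX}
For $H=H^d(X/W)/\tors$, let $p^{r_1},\ldots,p^{r_N}$ be the elementary divisors of the submodule $\F H\subseteq H$. The abstract Hodge number $h'_{d-r,r}$ counts the indices $j$ with $r_j=r$. As in \cite{EJ}, set
$$a(X):=\sum_{r<m}(m-r)\,h'_{d-r,r}=\sum_{j=1}^N\max(m-r_j,0)\,.$$
\end{defi}

\begin{theorem}[Elsenhans--Jahnel]
\label{main2}
If $p\neq2$, then $(-2)^Nq^{a(X)}\Phi(-1)$ is a square in~$\bbQ$.
\end{theorem}

\begin{rems}
As in \cite{EJ}, we determine the parity of the valuation of $\Phi(-1)$ one prime at a time. We assume no result of that paper. There are four simplifications.
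\itm{i} The basic parity statement, Lemma~\ref{par}, comes from writing $(1+\sigma)^{-1}$, for an isometry $\sigma$, as the sum of an integral and an alternating matrix. No pairing on a torsion module has to be constructed or shown to be non-degenerate.
\itm{ii} At $l=2$, a change of rank one makes the pairing even, and the same lemma applies. This removes the passage to $\bbF_{q^2}$, the four-step Lemma~2.11 of \cite{EJ}, and the theorem on Jordan blocks of orthogonal maps used there.
\itm{iii} Both proofs need a Frobenius invariant characteristic vector in $2$-adic cohomology. In \cite[Lemma~2.10]{EJ}, it is deduced from T.~Urabe's \'etale Wu formula \cite{Ur} and the action of the Steenrod squares on Chern classes. We prove its existence directly, without either of these results and without assuming $X$ projective.
\itm{iv} At $p$, a single block matrix replaces the separate arguments for odd and for even~$k$.
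\end{rems}

\section{The proofs}

\begin{nota}
Let $R$ be a discrete valuation ring with normalized valuation $\nu$ and fraction field $K$ of characteristic~$0$. The length of an $R$-module is denoted by $\ell$. A \emph{unimodular lattice} is a free $R$-module $H$ of finite rank with a perfect symmetric pairing. It is \emph{even} if $\langle x,x\rangle\in2R$ for all $x\in H$. This is automatic when $2$ is a unit. We write $H_K:=H\otimes_RK$.
\end{nota}

\begin{lemma}
\label{par}
Let $H$ be an even unimodular lattice and $\sigma$ a $K$-linear isometry of $H_K$ with $\det(1+\sigma)\neq0$. Then
$$\nu(\det(1+\sigma))\equiv\ell\bigl((H+\sigma H)/H\bigr)\pmod 2\,.$$
In particular, $\nu(\det(1+\sigma))$ is even if $\sigma H=H$.
\end{lemma}

\begin{proof}
The adjoint of $B:=(1+\sigma)^{-1}$ is $B^*=(1+\sigma^{-1})^{-1}=\sigma B$, so $B+B^*=1$. There is also an endomorphism $C$ of $H$ with $C+C^*=1$. Indeed, let $\langle x,Cy\rangle$ be the form given by the upper triangular part of a Gram matrix of $H$, with the diagonal halved.

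For $A:=B-C$, we have $A^*=-A$, so the form $\langle x,Ay\rangle$ is alternating. In a suitable basis of $H$, its matrix is therefore a direct sum of blocks $\left(\begin{smallmatrix}0&a_i\\-a_i&0\end{smallmatrix}\right)$, $a_i\in K$, and a zero block \cite[\S5, Th\'eor\`eme~1]{Bo}. This is also the matrix of $A$ with respect to that basis and the dual basis of $H$. Hence
$$(H+BH)/H=(H+AH)/H\cong\bigoplus_i\bigl((R+a_iR)/R\bigr)^2$$
has even length. The map $1+\sigma$ carries this module isomorphically onto $(H+\sigma H)/(1+\sigma)H$, which has length $\ell((H+\sigma H)/H)+\nu(\det(1+\sigma))$.
\end{proof}

\begin{corollary}
\label{two}
Let $H$ be a unimodular $\bbZ_2$-lattice and $\sigma$ an isometry of $H$ with $\det(1+\sigma)\neq0$. Suppose that $\sigma$ fixes a characteristic vector, that is, some $\omega\in H$ with $\langle x,x\rangle\equiv\langle x,\omega\rangle\pmod2$ for all $x\in H$. Then $\rk H+\nu(\det(1+\sigma))$ is even.
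\end{corollary}

\begin{proof}
We may assume that $\langle\omega,\omega\rangle$ is even. Otherwise, add an orthogonal summand $\bbZ_2e$ with $\langle e,e\rangle=1$ and $\sigma e=e$, and replace $\omega$ by $\omega+e$. This raises both $\rk H$ and $\nu(\det(1+\sigma))$ by one. Now the pairing
$$\langle x,y\rangle':=\langle x,y\rangle+\langle x,\omega\rangle\langle y,\omega\rangle$$
is even and $\sigma$-invariant. It is perfect, since its Gram determinant is the old one times the unit $1+\langle\omega,\omega\rangle$. By Lemma~\ref{par}, $\nu(\det(1+\sigma))$ is even. So is $\rk H$, because the new pairing is alternating and non-degenerate on $H/2H$.
\end{proof}

\begin{rems}
\leavevmode
\itm{i} For a finite residue field of odd characteristic, the statement of Lemma~\ref{par} is \cite[Corollary~2.7]{EJ}. The form $\langle x,By\rangle$, taken modulo $R$, is essentially the pairing used there, which goes back to J.\,W.\,S.~Cassels and Yu.\,G.~Zarhin \cite{Zar}. For $\sigma H=H$, the lemma is a local form of the square condition of B.~Gross and C.~McMullen \cite{GM}. That case can also be treated by means of H.~Zassenhaus's formula for the spinor norm \cite{Zas}; compare \cite{BT}.
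\itm{ii} The change of pairing in Corollary~\ref{two} is modelled on a device that B.~Poonen and M.~Stoll \cite{PS} use for antisymmetric pairings on finite groups.
\end{rems}

\begin{ttt}
\textbf{Proof of Theorem~\ref{main}.}
Put
$$\delta:=(-2)^N\Phi(-1)=2^N\det(1+\Frob)\in\bbQ\,.$$
The monic polynomial $\Phi$ has no real zero below $-1$, so $\delta\geq0$. We may assume $\delta>0$, and have to show that $\nu_l(\delta)$ is even for each prime $l\neq p$. By Theorem~\ref{class}.b), $\Frob$ is an isometry of the unimodular lattice $H^d_\et(\Xb,\bbZ_l(m))/\tors$. For odd $l$, Lemma~\ref{par} gives the claim. For $l=2$, Corollary~\ref{two} gives it, with $\omega$ supplied by the next lemma. \qed
\end{ttt}

\begin{lemma}
\label{char}
Suppose $p\neq2$. Then there is an $m$-dimensional cycle on $X$, defined over $\bbF_q$, whose class $\omega$ satisfies $\langle x,x\rangle\equiv\langle x,\omega\rangle\pmod 2$ for all $x\in H^d_\et(\Xb,\bbZ_2(m))$. In particular, $\Frob$ fixes a characteristic vector.
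\end{lemma}

\begin{proof}
All schemes and cycles will be defined over $\bbF_q$. We write $H^*(Y)$ and $R\Gamma(Y)$ for the \'etale cohomology of $Y_{\overline\bbF_q}$ with coefficients in $\bbF_2$, and $\int$ for trace maps.

The form $x\mapsto\int_Xx^2$ on $H^d(X)$ is linear. It suffices to write it as a sum of forms $x\mapsto\int_Zx$, for integral closed subschemes $Z\subseteq X$ of dimension $m$. By linear algebra, this amounts to the following claim:
$$\textstyle\text{if }x\in H^d(X)\text{ and }\int_Zx=0\text{ for all such }Z,\text{ then }\int_Xx^2=0\,.$$
Fix such an $x$. Let $G=\{1,\tau\}$ act on $X\times X$ by exchanging the factors.

\step{First step. Equivariant integrals.}
For a proper $G$-scheme $Y$, the equivariant cohomology $H^*_G(Y)=H^*(G,R\Gamma(Y))$ is an algebra over $H^*(G,\bbF_2)=\bbF_2[t]$, where $\deg t=1$. Let $c$ be an invariant $n$-dimensional cycle on $Y$ with support $S$. As $H^i(S)=0$ for $i>2n$, a morphism $R\Gamma(S)\to\bbF_2[-2n]$ in the derived category of $\bbF_2[G]$-modules is the same as an invariant linear form on $H^{2n}(S)$. The trace along $c$ thus induces an $\bbF_2[t]$-linear map
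$$\textstyle\int_c\colon H^*_G(Y)\longrightarrow\bbF_2[t]$$
of degree $-2n$. On $H^{2n}_G(Y)$, it is the ordinary trace of the underlying class.

For the same reason, identities between such morphisms may be checked in top degree, where $G$ plays no role. So the usual rules for the trace \cite[Cycle, \S2]{SGA412} remain valid. Namely, $\int_c$ is additive in $c$ and compatible with proper push-forward of cycles, and $\int_D\alpha=\int_Yc_1(\mathcal O(D))\cup\alpha$ for an invariant effective Cartier divisor $D$ on a normal equidimensional $Y$. Here, $c_1$ is the boundary map of the equivariant Kummer sequence. (For the last rule, compare the trace of $D$ with the composite of the Gysin morphism $R\Gamma(D)\to R\Gamma(Y)[2]$ and the trace of $Y$.)

Now let $Y$ be reduced and equidimensional, and let $g$ be an invertible rational function on $Y$ with $\tau^*g=-g$. Then
\begin{equation}
\label{div}
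\textstyle\int_{\divi g}\alpha=t^2\int_Y\alpha\qquad\text{for all }\alpha\in H_G^*(Y)\,.
\end{equation}
Indeed, after replacing $Y$ by the normalized closure of the graph of $g$, we have a morphism $g\colon Y\to\mathbf P^1$ and $\divi g=D_0-D_\infty$, the difference of two fibres. Multiplication by $g$ identifies $\mathcal O(D_0-D_\infty)$ with the trivial bundle twisted by the sign character of $G$. This character is not the square of a character, so its $c_1$ is the nonzero element $t^2$ of $H^2(G,\bbF_2)$.

\step{Second step. The square of $x$.}
Represent $x$ by a map of complexes $\xi\colon\bbF_2[-d]\to J$, where $J$ is an injective resolution of the sheaf $\bbF_2$ on $\Xb$. The external tensor product $J\boxtimes J$ is an equivariant resolution of $\bbF_2$, and $\xi\boxtimes\xi$ is equivariant. This defines a class $P\in H^{2d}_G(X\times X)$ that lifts $x\boxtimes x$. For an invariant cycle $c$ on $X\times X$, put $I(c):=\int_cP$. We claim that
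\begin{equation}
\label{prod}
I(Z\times Z)=0\qquad\text{for every integral closed }Z\subseteq X\,.
\end{equation}
If $\dim Z>m$, the left side has negative degree. If $\dim Z=m$, it equals $(\int_Zx)^2=0$. If $\dim Z<m$, then $H^d(Z)=0$. Choose an injective resolution $J|_Z\to J'$. In $J'$, the cocycle $\xi$ becomes a coboundary, so the map $\bbF_2[-d]\to J'$ factors through the acyclic complex $E=(\bbF_2\xrightarrow{\,1\,}\bbF_2)$ in degrees $d-1$ and $d$. Thus $P|_{Z\times Z}$ factors equivariantly through the acyclic complex $E\boxtimes E$, and vanishes.

\step{Third step. Induction.}
Write $\Delta_Z$ for the diagonal of $Z\times Z$. As $\int_Xx^2=I(\Delta_X)$, it is enough to show that $I$ vanishes identically. Call a reduced closed subscheme $Y\subseteq X\times X$ \emph{bad} if its irreducible components form a single $G$-orbit and $I(Y)\neq0$.

Suppose that $Y$ is bad and $Y\not\subseteq\Delta_X$. Some rational function $h$ on $Y$ is not fixed by $\tau$, and $g:=h-\tau^*h$ is then nonzero on every component. By~\eqref{div}, $I(\divi g)=t^2I(Y)\neq0$, so $Y$ contains a smaller bad subscheme. Hence every bad subscheme that is minimal under inclusion has the form $\Delta_Z$, with $Z$ integral.

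Assume that there is such a minimal $\Delta_Z$. Any bad $Y\subseteq Z\times Z$ contains a minimal one, which lies in $\Delta_Z$ and therefore equals $\Delta_Z$. Consequently, $I$ vanishes on every invariant cycle on $Z\times Z$ that has no component containing~$\Delta_Z$.

Let $n=\dim Z$. As $\bbF_q$ is perfect, there are \'etale coordinates $f_1,\ldots,f_n$ on a dense open subset of $Z$. The functions $g_i:=f_i\otimes1-1\otimes f_i$ satisfy $\tau^*g_i=-g_i$. They form a regular system of parameters in the local ring of $Z\times Z$ at the generic point of $\Delta_Z$. The prime ideals $(g_1,\ldots,g_i)$ of this ring define invariant integral subschemes $Y_0\supset Y_1\supset\dots\supset Y_n=\Delta_Z$. Up to components not containing $\Delta_Z$, we have $Z\times Z=Y_0$ and $\divi(g_i|_{Y_{i-1}})=Y_i$. Now \eqref{div} and \eqref{prod} give
$$I(\Delta_Z)=t^2I(Y_{n-1})=\dots=t^{2n}I(Y_0)=t^{2n}I(Z\times Z)=0\,,$$
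a contradiction. So there is no bad subscheme, and $I=0$.
\end{proof}

\begin{rems}
\leavevmode
\itm{i} The class $P$ is N.~Steenrod's external square \cite[Chapter~VII]{St}, of which we needed only the definition. The third step is an elementary form of localization to the fixed locus. It is related to P.~Brosnan's construction of Steenrod operations on Chow groups from the equivariant cycles $Z\times Z$ \cite{Br}.
\itm{ii} For projective $X$, a reader who prefers to quote Wu's formula may skip the proof of Lemma~\ref{char}. The formula \cite[0.5]{Ur} says that the total Wu class $v$ satisfies $\mathrm{Sq}(v)=c(T_X)$ in $H^*(X)$. The total square $\mathrm{Sq}$ is injective and, by the splitting principle, preserves the finite ring generated by the Chern classes of $T_X$. So $v$ lies in this ring, and $\int_Xx^2=\int_Xv_d\,x$ by the definition of $v$. See \cite{Pa} for explicit polynomials in the Chern classes, and \cite[Theorem~6.5]{Fe} for a Wu formula in the absolute cohomology of proper varieties over $\bbF_q$.
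\end{rems}

\begin{ttt}
\textbf{Proof of Theorem~\ref{main2}.}
We may assume $\Phi(-1)\neq0$. By Theorem~\ref{main}, and since $p$ is odd, what remains to be shown is
$$\nu_p(\Phi(-1))\equiv k\,a(X)\pmod2\,.$$
Let $R=W$, $H=H^d(X/W)/\tors$, and $\sigma=\F/p^m$. By Theorem~\ref{class}.c), $\sigma$ is a semilinear bijection of $H_K$ with $\langle\sigma x,\sigma y\rangle=\varphi(\langle x,y\rangle)$. Hence all the $\sigma^iH$ are unimodular lattices, and $\sigma^k$ is a linear isometry with characteristic polynomial $\Phi$. In a suitable basis of $H$, one has $\sigma H=\bigoplus_jp^{r_j-m}W$. Semilinear bijections preserve lengths, so, for every $i$,
$$\ell\bigl((\sigma^iH+\sigma^{i+1}H)/\sigma^iH\bigr)=\ell\bigl((H+\sigma H)/H\bigr)=a(X)\,.$$

Consider the orthogonal sum $L:=H\oplus\sigma H\oplus\dots\oplus\sigma^{k-1}H$ and the $K$-linear isometry
$$s(x_0,\ldots,x_{k-1}):=(-x_1,\ldots,-x_{k-1},\sigma^kx_0)$$
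of $L_K=(H_K)^k$. Then $sL=\sigma H\oplus\dots\oplus\sigma^kH$, so $\ell((L+sL)/L)=k\,a(X)$. In the block matrix of $1+s$, add each column to the next one, from left to right. The result is triangular with diagonal $(1,\ldots,1,1+\sigma^k)$. Therefore
$$\det(1+s)=\det(1+\sigma^k)=(-1)^N\Phi(-1)\,.$$
Lemma~\ref{par}, applied to $L$ and $s$, finishes the proof. \qed
\end{ttt}

\section{Examples}

\begin{example}
At the prime $2$, unimodularity alone is not enough. Let $\sigma(x,y)=(-y,x)$ act on $\bbZ_2^2$ with the standard pairing. Its characteristic polynomial is $T^2+1$, and $2^2\det(1+\sigma)=8$ has odd valuation. The characteristic vectors are those with two odd coordinates, and $\sigma$ fixes none of them. So a geometric input such as Lemma~\ref{char} is needed.
\end{example}

\begin{example}
The length in Lemma~\ref{par} cannot be omitted. On the hyperbolic plane $H$ over $\bbZ_p$, take $\sigma=\mathrm{diag}(p,p^{-1})$ in the standard isotropic basis. Then $\det(1+\sigma)=(1+p)^2/p$ has valuation $-1$, and $(H+\sigma H)/H$ has length~$1$. This length is the source of the factor $q^{a(X)}$ in Theorem~\ref{main2}.
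\end{example}

\end{document}
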